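\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Multi-objective model checking: a short proof]
{Multi-Objective Model Checking of Markov Decision Processes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etessami, Kwiatkowska, Vardi and Yannakakis proved that a Boolean
combination of probability bounds on $\omega$-regular properties of a Markov
decision process (MDP) can be decided, and a witnessing strategy built, in
time polynomial in the size of the MDP. They also showed how to approximate
the Pareto curve of the properties in polynomial time. We give a short proof
of both statements.

Two elementary identities show that one linear program describes exactly the
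probability vectors of all strategies. The first comes from cutting a run at
a fixed time and labelling it with its future outcome. The second comes from
summing the flow equations against a hitting probability. We need no
end-component quotient, no analysis of transient states, no separating
hyperplane, and no result on optimal strategies. The only results we cite
without proof are the translation of $\omega$-regular properties into
deterministic parity automata and the basic facts of linear programming.
\end{abstract}

\maketitle

\section{Introduction}

In a Markov decision process (MDP), a controller repeatedly picks an action,
and the action determines the distribution of the next state. Given
$\omega$-regular properties $\varphi_1,\dots,\varphi_k$, each strategy
$\sigma$ of the controller yields a vector $t^\sigma\in[0,1]^k$ whose $i$th
entry is the probability of $\varphi_i$. Multi-objective model checking asks
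whether some $t^\sigma$ meets given bounds, and how the entries can be traded
against each other. The main theorem of Etessami, Kwiatkowska, Vardi and
Yannakakis \cite[Theorem 5.1]{EKVY08} answers the first question exactly, and
the second approximately, in time polynomial in the size of the MDP. We give
a simpler proof of that theorem, which appears below as
Theorem~\ref{thm:main}.

The algorithm solves a linear program (LP). Its variables count the expected
uses of each action before the controller commits to an outcome, such as
``$\varphi_1$ holds and $\varphi_2$ fails''. The difficulty is that an
arbitrary strategy need never commit. Take, for example, a state $u$ where
the controller can either wait or move to an absorbing state labelled $P$.
Consider the strategy under which the move occurs at time $j$ with
probability $2^{-j-2}$, for $j\ge0$. Both $\Diamond P$ and $\Box\neg P$ have
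probability $1/2$. But the expected number of visits to $u$ is infinite, and
while the run is at $u$ its outcome remains uncertain.

Our remedy is to stop every run at the same time $n$ and to charge it to the
outcome that it is \emph{going to} have. No controller can do this, but the
resulting numbers satisfy the flow equations, and they give each outcome
exactly the right probability. Their only fault is that a small mass is
charged to an outcome at a state where the LP does not allow it. In the
example this is the mass $2^{-n-1}$ of the runs that are still at $u$ but
will leave. The least possible faulty mass is the optimum of an LP that does
not depend on $n$. So it is zero, and it is attained.

In the other direction, a solution of the LP may contain circulations that no
run ever enters, so its variables need not be expected visit counts. We avoid
these counts altogether and obtain the probability of each outcome from one
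summation. The two arguments make up Section~\ref{sec:flow}.
Section~\ref{sec:targets} finds the states where the controller may commit,
and Section~\ref{sec:main} proves the theorem.

\medskip
\noindent{\bf Related work.}
The proof in \cite{EKVY08} treats reachability first. It cleans up the MDP,
matches memoryless strategies with LP solutions by inverting substochastic
matrices, and passes to general strategies through a separating hyperplane
and a theorem on positive rewards \cite{Put94}. A second separation argument
reduces $\omega$-regular objectives to reachability. That step rests on the
solution by Courcoubetis and Yannakakis \cite{CY98} of the problem for
weighted sums of such objectives. The Pareto curve is then approximated by a
theorem of Papadimitriou and Yannakakis \cite{PY00}.

Forejt et al.\ \cite{FKN11} work with deterministic automata and end
components instead. The simplest route we know in the literature is this one,
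as laid out by Baier et al.\ \cite[Section 3]{BCD25}: classify the maximal
end components of the product, collapse them, and apply a multi-objective
reachability theorem to the quotient. Collapsing makes the visit counts
finite, but strategies must then be carried to the quotient and back. We also
use deterministic automata, and we replace the quotient, the transfer of
strategies and the reachability theorem by Theorem~\ref{thm:flow}. The
weighted-sum method of \cite{FKP12} is fast in practice but comes with no
polynomial bound on its number of iterations.

Several of our ingredients are old. Flow equations, and playing actions in
proportion to a flow, are classical \cite{Kal83,Put94}. For stopped Markov
chains they correspond to Pitman's identity \cite{Pit77} and to the local
stopping rule of Lov\'asz and Winkler \cite{LW95}. Our summation is a
calculation of the kind familiar from LP duality. The shape of the LP and the
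two-phase strategies come from \cite{EKVY08}; Br\'azdil et al.\ \cite{BBC14}
use similar switching variables for mean payoffs. Section~\ref{sec:targets}
adapts the standard end-component argument \cite{CY95,dA97}. Testing the
points of a grid is the method of \cite{PY00}, and Compton et al.\
\cite{CLM26} have shown that convex sets have approximate Pareto sets whose
size depends only on $k$ and $\epsilon$. What we have not found elsewhere is
the labelling of truncated runs by their future outcome, and the short proof
that it permits.

\section{Basics and background}\label{sec:basics}

An MDP $M$ has a finite set $V$ of states and, at each state $v$, a finite
nonempty set $\Gamma_v$ of actions. A \emph{move} is a pair $(v,a)$ with
$a\in\Gamma_v$. It has a rational probability distribution $p(v,a,\cdot)$ on
$V$, and its \emph{successors} are the states of positive probability. Each
state $v$ has a label $l(v)$ in a finite alphabet $\Sigma$. We write $|M|$
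for the size of $M$, with numbers in binary.

A \emph{strategy} $\sigma$ assigns to each finite history of states and
actions a distribution on the actions at its last state. It is
\emph{memoryless} if only that state matters. A strategy and an initial state
$u$, or an initial distribution $\alpha$, determine a random run
$X_0A_0X_1A_1\dots$ of states $X_n$ and actions $A_n$. The strategies we
construct are given as finite-memory controllers that toss coins. Such a
controller defines a strategy with the same distribution of runs: after a
history, play each action with the conditional probability that the
controller plays it, given that history.

Call a run \emph{fair} if every move that it takes infinitely often leads
infinitely often to each of its successors. Under any strategy, almost every
run is fair. Indeed, let $v'$ be a successor of $(v,a)$. The probability that
$(v,a)$ is taken at least $j$ times after time $n$, and that the first $j$ of
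these all miss $v'$, is at most $(1-p(v,a,v'))^j$. Let $j\to\infty$ and take
a union over $n$, $v$, $a$ and $v'$.

A run satisfies a property $\varphi\subseteq\Sigma^\omega$ if
$l(X_0)l(X_1)\dots\in\varphi$. For $\omega$-regular properties
$\varphi_1,\dots,\varphi_k$, put $t^\sigma_i=\Pr^\sigma_u(\varphi_i)$. A
\emph{multi-objective query} $B$ is a Boolean combination of conditions
$t^\sigma_i\mathrel{\Delta}\theta$, with $\theta$ rational and
$\Delta\in\{\le,<,=,\ne,>,\ge\}$. We ask whether some strategy satisfies $B$.
Whether all strategies do is decided by asking the same question for
$\neg B$. A vector $r\ge0$ is \emph{achievable} if $r\le t^\sigma$
coordinatewise for some $\sigma$. An \emph{$\epsilon$-approximate Pareto
curve} is a set of achievable vectors that contains, for each achievable $r$,
a vector $t$ with $r\le(1+\epsilon)t$. As in \cite{EKVY08}, running times
refer to a fixed query and fixed properties unless we say otherwise.

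A \emph{deterministic parity automaton} has a finite set $Q$ of states, an
initial state, a transition function $\delta:Q\times\Sigma\to Q$, and
priorities $\chi:Q\to\mathbb N$. It accepts a word if the largest priority
seen infinitely often is even. We use the following two standard results.

\smallskip
\noindent\emph{Automata} \cite{Saf88,Pit07,VW94}. Every $\omega$-regular
language is accepted by a deterministic parity automaton. One can construct
it in exponential time from a B\"uchi automaton, and in doubly exponential
time from an LTL formula.

\smallskip
\noindent\emph{Linear programming} \cite{Sch86}. A linear function that is
bounded below on a nonempty polyhedron in $\mathbb R^d$ attains its minimum
there. For rational data, one can decide feasibility and find an optimal
solution, if there is one, in polynomial time.

\section{Multi-objective stopping and reachability}\label{sec:flow}

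Fix an MDP with initial distribution $\alpha$, a finite set $C$ of
\emph{outcomes}, and a \emph{target set} $T_c\subseteq V$ for each $c\in C$.
The target sets are arbitrary. A \emph{stopping rule} assigns to each state
$v$ a distribution on the disjoint union of $\Gamma_v$ and
$\{c: v\in T_c\}$. At each step the rule draws from the distribution at the
current state. If it draws an action, it plays it. If it draws an outcome
$c$, it stops and \emph{announces} $c$.

Consider the following constraints on a vector $q\in\mathbb R^C$ and on
\emph{nonnegative} variables $y(v,a)$, for each move, and $z(v,c)$, for each
$v\in V$ and $c\in C$:
\begin{align}
\sum_{a}y(v,a)+\sum_{c}z(v,c)
 &=\alpha(v)+\sum_{(v',a)}y(v',a)\,p(v',a,v)
 &&\text{for all }v,\tag{L1}\label{L1}\\
\sum_{v}z(v,c)&=q_c&&\text{for all }c,\tag{L2}\label{L2}\\
\sum_{c}\sum_{v\notin T_c}z(v,c)&=0.\tag{L3}\label{L3}
\end{align}
One may think of $y(v,a)$ as flow along a move, and of $z(v,c)$ as flow that
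stops at $v$ with outcome $c$.

\begin{theorem}\label{thm:flow}
For $q\in\mathbb R^C$, each of the following statements implies the next.
\begin{enumerate}[\upshape(1.)]
\item There are a strategy and a measurable map $\Lambda$ from runs to $C$
such that $\Pr(\Lambda=c)=q_c$ for all $c$, and
$\Pr(X_n\notin T_\Lambda)\to0$ as $n\to\infty$.
\item The constraints \eqref{L1}--\eqref{L3} have a solution $y,z\ge0$.
\item Some stopping rule stops almost surely and announces each $c$ with
probability $q_c$.
\end{enumerate}
The rule in {\upshape(3.)} can be computed in polynomial time from any
rational solution in {\upshape(2.)}.
\end{theorem}

\begin{proof}
(1.) $\Rightarrow$ (2.). For any $n$, put
\[
y(v,a)=\sum_{j<n}\Pr(X_j=v,\ A_j=a),\qquad
z(v,c)=\Pr(X_n=v,\ \Lambda=c).
\]
Both sides of \eqref{L1} equal $\sum_{j\le n}\Pr(X_j=v)$, and \eqref{L2}
holds because $\Lambda$ has distribution $q$. The left side of \eqref{L3}
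equals $\Pr(X_n\notin T_\Lambda)$, which tends to $0$. Thus the left side of
\eqref{L3} is a linear function with infimum $0$ on the polyhedron defined by
\eqref{L1}, \eqref{L2} and $y,z\ge0$. The infimum is attained, which gives
(2.).

\smallskip
(2.) $\Rightarrow$ (3.). Let $x(v)$ be the left side of \eqref{L1}. If
$x(v)>0$, the rule plays $a$ at $v$ with probability $y(v,a)/x(v)$ and
announces $c$ with probability $z(v,c)/x(v)$. By \eqref{L3}, it announces $c$
only in $T_c$. If $x(v)=0$, it plays any action.

Fix $c$, and let $h(v)$ be the probability that the rule, started at $v$,
eventually announces $c$. Conditioning on the first step gives
\[
x(v)h(v)=z(v,c)+\sum_{a,v'}y(v,a)\,p(v,a,v')\,h(v'),
\]
where both sides vanish if $x(v)=0$. Write
$W=\sum_{v,a,v'}y(v,a)\,p(v,a,v')\,h(v')$. Then
\[
q_c+W\;=\;\sum_v x(v)h(v)\;=\;\sum_v\alpha(v)h(v)+W.
\]
The first equality is the sum of the previous display over $v$. The second is
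the sum over $v$ of \eqref{L1} multiplied by $h(v)$. So the rule announces
$c$ with probability $\sum_v\alpha(v)h(v)=q_c$. Finally, the sum of
\eqref{L1} over $v$ gives $\sum_c q_c=1$, so the rule stops almost surely.
\end{proof}

We do not need a separate result on reachability, but the one in
\cite[Section 3]{EKVY08} follows at once, with a slightly different LP.

\begin{corollary}
Let $F_1,\dots,F_k$ be sets of absorbing states and let $r\in\mathbb Q^k$. If
some strategy reaches each $F_i$ with probability at least $r_i$, then a
memoryless one does. One can decide whether this is so, and find such a
strategy, in time polynomial in the whole input.
\end{corollary}

\begin{proof}
Let $F=\bigcup_iF_i$ and $C=F\cup\{\bot\}$, with $T_v=\{v\}$ for $v\in F$ and
$T_\bot=V$. Let $\Lambda$ be the state of $F$ in which the run is absorbed,
or $\bot$ if there is none. Every run eventually stays in $T_\Lambda$. So a
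strategy as in the statement gives a solution of \eqref{L1}--\eqref{L3} with
$\sum_{v\in F_i}q_v\ge r_i$ for all $i$. Conversely, any such solution gives
a stopping rule. Replace each announcement by a fixed action at the same
state. The resulting memoryless strategy agrees with the rule until the rule
stops, so it reaches each $v\in F$ with probability at least $q_v$.
\end{proof}

\section{Qualitative analysis of the product}\label{sec:targets}

For each $\varphi_i$ take a deterministic parity automaton with states $Q_i$,
transition function $\delta_i$ and priorities $\chi_i$. The \emph{product}
$M'$ has states $s=(v,d_1,\dots,d_k)\in V\times Q_1\times\dots\times Q_k$. An
action $a\in\Gamma_v$ leads from $s$ to
$(v',\delta_1(d_1,l(v)),\dots,\delta_k(d_k,l(v)))$ with probability
$p(v,a,v')$. The initial state consists of $u$ and the initial states of the
automata. Since the automata are deterministic, we may identify the
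histories, runs and strategies of $M$ and $M'$ from their initial states.

Put $\chi(s)=(\chi_1(d_1),\dots,\chi_k(d_k))$, and let $C$ be the set of all
such vectors. The \emph{outcome} $\Lambda\in C$ of a run of $M'$ is defined
by
\[
\Lambda_i=\limsup_{n\to\infty}\chi(X_n)_i .
\]
The run satisfies $\varphi_i$ exactly when $\Lambda_i$ is even.

For each $c\in C$ we compute a target set as follows. Let $E$ initially be
the set of all moves $(s,a)$ of $M'$ with $\chi(s)\le c$. As long as
possible, delete from $E$ a move $(s,a)$ such that
\begin{enumerate}[(a)]
\item some successor of $(s,a)$ has no move in $E$, or
\item for some $i$, no path of zero or more moves in $E$ leads from $s$ to a
state $s'$ with $\chi(s')_i=c_i$.
\end{enumerate}
This takes time polynomial in $|M'|$. Let $T_c$ be the set of states that
have a move left at the end. Let $\mu_c$ be the memoryless strategy that, in
$T_c$, chooses uniformly among the moves left.

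\begin{lemma}\label{lem:targets}
\mbox{}
\begin{enumerate}[\upshape(I)]
\item From any state of $T_c$, the strategy $\mu_c$ gives $\Lambda=c$ almost
surely.
\item Under any strategy, almost surely $X_n\in T_\Lambda$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Since (a) no longer applies, $\mu_c$ defines a finite Markov chain on
$T_c$, where $\chi\le c$. Since (b) no longer applies, for each $i$ the set
of states with $\chi(s)_i=c_i$ is reachable from every state of this chain.
Hence it is almost surely visited infinitely often.

(II) Take a fair run, let $c$ be its outcome, and let $I$ be the set of moves
that it takes infinitely often. From some time on it uses only moves in $I$.
At the start of the computation of $T_c$ we have $I\subseteq E$. While this
inclusion holds, no move of $I$ can be deleted. Rule (a) does not apply to
it, because its successors are visited infinitely often and so have moves in
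$I$. Rule (b) does not apply, because the tail of the run supplies the
required paths. Hence all of $I$ survives, and the tail of the run lies in
$T_c$.
\end{proof}

\section{Quantitative multi-objective model checking}\label{sec:main}

\begin{theorem}[{\cite[Theorem 5.1]{EKVY08}}]\label{thm:main}
Let $M$ be an MDP with initial state $u$, and let $\varphi_1,\dots,\varphi_k$
be $\omega$-regular properties.
\begin{enumerate}[\upshape(1.)]
\item For any multi-objective query $B$ over these properties, time
polynomial in $|M|$ suffices to decide whether some strategy satisfies $B$,
and to construct one when it exists.
\item An $\epsilon$-approximate Pareto curve can be computed in time
polynomial in $|M|$ and $1/\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the constraints \eqref{L1}--\eqref{L3} for $M'$, with $\alpha$
concentrated on the initial state and with the outcomes and target sets of
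Section~\ref{sec:targets}. Treat $q$ as a variable, and add variables
$t_1,\dots,t_k$ with
\[
t_i=\sum_{c\,:\,c_i\text{ even}}q_c .
\]
This linear system can be written down in polynomial time. Let $K$ be the set
of vectors $t$ that occur in its solutions.

\begin{lemma}\label{lem:exact}
$K=\{t^\sigma:\sigma\text{ is a strategy}\}$. From a rational solution one
can construct, in polynomial time, a finite-memory strategy $\sigma$ with
$t^\sigma=t$.
\end{lemma}

\begin{proof}
Given $\sigma$, let $q$ be the distribution of $\Lambda$. By
Lemma~\ref{lem:targets}(II), $\Pr(X_n\notin T_\Lambda)\to0$. So
Theorem~\ref{thm:flow} gives a solution with this $q$, and $t^\sigma\in K$.

Given a solution, follow the stopping rule of Theorem~\ref{thm:flow} until it
announces some $c$, and play $\mu_c$ from then on. The outcome of a run does
not depend on any finite prefix. So by Lemma~\ref{lem:targets}(I) it is
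almost surely the outcome announced. Thus $\Lambda$ has distribution $q$, and
$t^\sigma=t$. As a controller for $M$, this strategy remembers only the
states of the automata and the announcement, if one has been made.
\end{proof}

For (1.), write $B$ as a disjunction of systems of weak and strict
inequalities in $t$, and treat each system separately. Introduce a variable
$\eta\le1$. Replace each $t_i>\theta$ by $t_i\ge\theta+\eta$ and each
$t_i<\theta$ by $t_i\le\theta-\eta$. Maximize $\eta$ subject to the resulting
inequalities and the constraints defining $K$. The original system has a
solution in $K$ exactly when this LP is feasible and has a positive optimum.
In that case Lemma~\ref{lem:exact} turns an optimal solution into a strategy
that satisfies $B$.

For (2.), note that $K\subseteq[0,1]^k$ is nonempty and convex. For each $i$,
compute $m_i=\max_{t\in K}t_i$ by an LP. Let $N=\lceil1/\epsilon\rceil+1$,
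and consider the grid of vectors $g$ with
\[
g_i\in\Bigl\{\frac{j\,m_i}{kN}: j=0,1,\dots,kN\Bigr\}
\qquad(i=1,\dots,k).
\]
For each of these at most $(kN+1)^k$ vectors, solve an LP to look for a point
of $K$ that is at least $g$, and output one if it exists. All the points
output are achievable.

Now let $r$ be achievable, say $r\le t\in K$. Let $b\in K$ be the average of
$k$ points that attain $m_1,\dots,m_k$, so that $b_i\ge m_i/k$. The point
$t'=(1-1/N)t+b/N$ lies in $K$, and
\[
(1-1/N)\,r_i+\frac{m_i}{kN}\;\le\;t'_i\;\le\;m_i .
\]
Rounding $t'$ down to the grid gives a vector $g$ with
$(1-1/N)r\le g\le t'$. The LP for $g$ is therefore feasible, and its output
$t''$ satisfies $r\le\frac{N}{N-1}\,t''\le(1+\epsilon)t''$.
\end{proof}

\section{Concluding remarks}

The proof also gives the dependence on the query that is noted in the
introduction of \cite{EKVY08}. Since $|C|\le\prod_i|Q_i|$, the system
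defining $K$ is built in time polynomial in $|M|$ and in the product of the
sizes of the automata. The query $B$ yields at most exponentially many LPs.
So for LTL properties, queries are decided in time polynomial in $|M|$ and
doubly exponential in the size of $B$.

Lemma~\ref{lem:exact} describes the vectors $t^\sigma$ themselves, and not
only their downward closure. This is why upper bounds in a query required no
complementation of properties. For the same reason, part (1.) of
Theorem~\ref{thm:main} holds for Boolean combinations of arbitrary rational
linear inequalities between the probabilities.

We have not revisited two separate results of \cite{EKVY08}: the lower bound
on the number of vertices of the exact Pareto curve, and the algorithm that
decides qualitative queries without linear programming.

\end{document}
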